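\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\AF}{\operatorname{AF}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Capa}{\operatorname{Cap}}

\title{On the Generalized Alexandrov-Fenchel Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove a conjecture of Gurvits, according to which mixed discriminants of size $n$ can fail to be log-concave in the multi-index by a factor $e^{n-o(n)}$. We show that this factor is at most (1) $(4/e)^n$ for mixed discriminants, (2) $2^{n/2}$ for permanents, where the base is optimal, and (3) $2.14^n$ for arbitrary Lorentzian polynomials, and so for mixed volumes and intersection numbers of nef classes.
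\end{abstract}

\maketitle

\section{Introduction}

A sequence in which every term behaves well towards its two neighbours is concave, and there the matter ends. In several variables good local behaviour buys a great deal less, and this paper is about the size of the remaining bill.

Here is the setting. Let $A=(A_1,\ldots,A_m)$ be positive semidefinite Hermitian matrices of size $n$, and let $\Delta$ be the set of $\alpha\in\mathbb Z_{\ge0}^m$ with $\sum_i\alpha_i=n$. For $\alpha\in \Delta$ write $A^\alpha$ for the $n$-tuple in which $A_i$ appears $\alpha_i$ times. Its \emph{mixed discriminant} is
$$D(A^\alpha)=\partial^\alpha\det(x_1A_1+\cdots+x_mA_m).$$
The Alexandrov-Fenchel inequality says that $\log D(A^\alpha)$ is concave along lines of direction $e_i-e_j$. Gurvits \cite{GurvitsMD} asked what survives for an arbitrary convex combination
\begin{equation}\label{eq:combination}
\alpha=\sum_j t_j\alpha^j,\qquad \alpha,\alpha^j\in\Delta,\quad t_j>0,\quad \sum_j t_j=1.
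\end{equation}
Let $\AF(n)$ be the least constant for which the \emph{generalized Alexandrov-Fenchel inequality}
$$\sum_j t_j\log D(A^{\alpha^j})\le \log D(A^\alpha)+\AF(n)$$
holds for all such data with $m=n$. Gurvits showed that $\AF(n)$ grows at least like $n\log\sqrt2$, already for diagonal matrices, and deduced from his van der Waerden inequality that
$$\AF(n)\le\log\frac{n^n}{n!}=n-O(\log n).$$
He conjectured that the upper bound is the truth, in the sense that $\AF(n)/n\to1$. Our first result says that it is not.

\begin{theorem*}[= Theorem \ref{thm:main} and Corollary \ref{cor:limit}]
For every $m$ and every combination \eqref{eq:combination},
$$\prod_j D(A^{\alpha^j})^{t_j}\le\Big(\frac4e\Big)^n D(A^\alpha).$$
Moreover $\AF(n)/n$ converges, and
$$0.346<\log\sqrt2\le\lim_{n\to\infty}\frac{\AF(n)}n\le\log\frac4e<0.387.$$
\end{theorem*}

So the conjecture is false, and the limit lies close to the other end of the range that was known. We do not determine its exact value. We can do so for diagonal matrices, whose mixed discriminants are permanents.

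\begin{theorem*}[= Theorem \ref{thm:permanent}]
If the $A_i$ are diagonal then $(4/e)^n$ can be replaced by $2^{n/2}$. For even $n$ this is optimal up to a factor $2$.
\end{theorem*}

\begin{center}
*
\end{center}

One might hope to rescue the conjecture by passing to a larger class in which the Alexandrov-Fenchel inequality holds, such as mixed volumes. This also fails, and for a reason that uses only the signature of the quadratic forms involved.

\begin{theorem*}[= Theorem \ref{thm:lorentzian}]
Let $f$ be a Lorentzian polynomial of degree $n$. Then for every combination \eqref{eq:combination},
$$\prod_j(\partial^{\alpha^j}f)^{t_j}\le 2.14^n\,\partial^\alpha f.$$
\end{theorem*}

This applies to mixed volumes of convex bodies, to intersection numbers of nef divisors, and to such numbers taken against a Schur class of a nef vector bundle (Corollary \ref{cor:geometry}).

\subsection{Comparison with previous work}
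The bound $n^n/n!$ of \cite{GurvitsMD} comes from comparing $D$ with the capacity of Gurvits-Samorodnitsky \cite{GS02}. The capacity is exactly log-concave in $\alpha$, and it approximates $D$ within $n^n/n!$. That approximation factor is sharp, so an improvement needs a different intermediary. Ours is a capacity built from a nonlinear function of the eigenvalues. The bounds with loss $e^n$ were extended to strongly log-concave polynomials in \cite{GurvitsNewton}, and our proof for Lorentzian polynomials modifies the induction used there.

Several ingredients have a history in the theory of permanents. Bounding a permanent by a product of Orlicz norms of its columns, and pairing this with the Bethe lower bound, is an idea of Gurvits-Samorodnitsky \cite{GS14} (see also \cite{Sam08}). The weighted geometric mean of minors in \S\ref{sec:upper} is the device from Schrijver's proof \cite{Schrijver78} of Br\'egman's theorem \cite{Bregman}. Upper bounds for mixed discriminants of well-conditioned tuples were found by Barvinok \cite{BarvinokMD}. Our lower bound is an application of an inequality of Anari-Oveis Gharan \cite{AO} (see also \cite{SV}). The sharp statement for permanents is a short deduction from results of Vontobel \cite{Vontobel}, Gurvits \cite{GurvitsBethe} and Anari-Rezaei \cite{AR}.

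There are related questions that we do not address. Barvinok \cite{BarvinokBM} considered convex combinations of margins of contingency tables, and the case of collinear margins has recently been settled by Leake-Mohammadi Yekta \cite{LMY}. Inequalities for volume polynomials indexed by covers of a multiset are studied by Huh-Micha{\l}ek-Wang-Xiao \cite{HMWX}.

\subsection{Organization of the paper}
After fixing notation in \S\ref{sec:notation}, we introduce in \S\ref{sec:gauge} the function of the eigenvalues on which the argument rests. It bounds mixed discriminants from above in \S\ref{sec:upper} and, after a change of basis, from below in \S\ref{sec:lower}. The two bounds are combined in \S\ref{sec:main}. Permanents are treated in \S\ref{sec:permanents} and Lorentzian polynomials in \S\ref{sec:lorentzian}; neither of these depends on \S\S\ref{sec:gauge}--\ref{sec:lower}.

\section{Notation and convention}\label{sec:notation}

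Logarithms are natural. We set $0\log0=0$ and $0^0=1$, and $p\log 0=-\infty$ for $p>0$. For vectors we write $x^p=\prod_k x_k^{p_k}$. A function of a Hermitian matrix is defined by applying it to the eigenvalues. If $u$ is a unit vector then $M|_{u^\perp}$ denotes the restriction of the Hermitian form $M$ to the hyperplane $u^\perp$.

The mixed discriminant of Hermitian matrices $M_1,\ldots,M_n$ of size $n$ is
$$D(M_1,\ldots,M_n)=\frac{\partial^n}{\partial x_1\cdots\partial x_n}\det(x_1M_1+\cdots+x_nM_n).$$
It is symmetric and multilinear, and is non-negative on positive semidefinite matrices. We use the following standard identities (see \cite{Bapat}), in which $G$ is any square matrix, $u$ is a unit vector and the $v_i$ are any vectors:
\begin{align}
D(GM_1G^*,\ldots,GM_nG^*)&=|\det G|^2\,D(M_1,\ldots,M_n),\label{eq:congruence}\\
D(uu^*,M_2,\ldots,M_n)&=D(M_2|_{u^\perp},\ldots,M_n|_{u^\perp}),\label{eq:minor}\\
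D(v_1v_1^*,\ldots,v_nv_n^*)&=|\det(v_1,\ldots,v_n)|^2.\label{eq:rankone}
\end{align}

\section{A Spectral Gauge}\label{sec:gauge}

For $0<p<1$ set
$$g(p)=p+\frac{p^2\log p}{1-p},\qquad h(p)=-p\log p-g(p)=-p-\frac{p\log p}{1-p}.$$
Both functions extend continuously to $[0,1]$, with value $0$ at both ends.

\begin{lemma}\label{lem:calculus}
\begin{enumerate}
\item The functions $g$ and $h$ are smooth on $(0,1]$ with $g''<0$ and $h''<0$, and $h'(p)\to+\infty$ as $p\to0$.
\item We have $(1-p)(h(p)-ph'(p))=g(p)$ on $(0,1]$.
\item We have $g(p)+(1-p)\log(1-p)\ge-p\log(4/e)$ on $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Direct integration gives $g(p)=-p\int_0^1\log(1-t+tp)\,dt$. Differentiating twice,
$$-pg''(p)=\int_0^1(2z-z^2)\,dt\qquad\text{where } z=\frac{tp}{1-t+tp}.$$
Since $0<z<1$ for $0<t<1$ we get $0<-pg''<1$. Thus $g''<0$ and $h''=-1/p-g''<0$. Finally $h$ is concave and $h(p)/p\to+\infty$ as $p\to0$, so $h'(p)\to+\infty$ as well.

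(2) For $p<1$ we compute
$$h-ph'=-p^2\Big(\frac hp\Big)'=\frac p{1-p}+\frac{p^2\log p}{(1-p)^2}=\frac{g}{1-p},$$
and at $p=1$ both sides of the claimed identity vanish.

(3) Put
$$a(p)=-\frac{1-p}p\log(1-p)=1-\sum_{k\ge1}\frac{p^k}{k(k+1)}.$$
After division by $p$ the claim is that $a(p)+a(1-p)\le\log4$. The series shows that $a$ is concave, so the left hand side is at most $2a(1/2)=\log4$.
\end{proof}

\begin{definition}[The gauge]
For a positive semidefinite matrix $M$ of any size, with eigenvalues $\lambda_k$, define
\begin{equation}\label{eq:phi}
\varphi(M)=\sup_p\sum_k\big(p_k\log\lambda_k+h(p_k)\big),\qquad\gamma(M)=e^{\varphi(M)},
\end{equation}
where $p$ runs over probability vectors.
\end{definition}

Clearly $\gamma$ is unitarily invariant and homogeneous of degree one, and it is at least the largest eigenvalue. It is continuous on positive definite matrices. It is a supremum of continuous functions, hence lower semicontinuous, on all positive semidefinite matrices. In particular $\{M:\gamma(M)\le1\}$ is compact.

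\begin{example}[Projections]
If $M$ has rank one then $\gamma(M)=\tr M$. If $M$ is an orthogonal projection of rank $r\ge2$ then the uniform vector is optimal, and $\gamma(M)=r^{r/(r-1)}/e$. For $r=2$ this is $4/e$.
\end{example}

We need a second description of $\varphi$. Let $\Lambda(p)=e^{-h'(p)}$ with $\Lambda(0)=0$. By Lemma \ref{lem:calculus}(1) this is an increasing homeomorphism from $[0,1]$ onto the interval $J=[0,\Lambda(1)]$. For $x\ge0$ put
$$F(x)=\max_{0\le p\le1}\big(p\log x+h(p)\big).$$
If $x=\Lambda(p)$ then the maximum is attained at $p$ and nowhere else. So $F(0)=0$, and for $0<p<1$
\begin{equation}\label{eq:F}
F(\Lambda(p))=h(p)-ph'(p),\qquad F'(\Lambda(p))=\frac p{\Lambda(p)}=e^{-1-g'(p)}.
\end{equation}
The first formula holds also at $p=1$, and with Lemma \ref{lem:calculus}(2) it shows that $F$ is continuous on $J$. The second shows, since $g''<0$, that \emph{$F$ is convex on $J$}.

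Directly from the definitions, every positive semidefinite $M'$ and every $s>0$ satisfy
\begin{equation}\label{eq:orlicz}
\varphi(M')\le\log s+\tr F(M'/s).
\end{equation}
Given $M\neq0$, there is a unique $s>0$ such that all the $\lambda_k/s$ lie in $J$ and the numbers $p_k=\Lambda^{-1}(\lambda_k/s)$ sum to $1$. Indeed their sum is continuous and strictly decreasing in $s$, is at least $1$ when $s=\max_k\lambda_k/\Lambda(1)$, and tends to $0$. For this $s$, equality holds in \eqref{eq:orlicz} at $M'=M$, and $p$ is the unique maximizer in \eqref{eq:phi}. We call $s$ the \emph{scale} of $M$ and the $p_k$ its \emph{weights}, and we set
$$\rho(M)=\Lambda^{-1}(M/s),\qquad\Xi(M)=F(M/s).$$
Thus $\rho(M)$ is positive semidefinite of trace one. By the definition of $h$, followed by \eqref{eq:F} and Lemma \ref{lem:calculus}(2),
\begin{equation}\label{eq:balance}
\sum_kp_k\log\frac{\lambda_k}{p_k}-\varphi(M)=\sum_kg(p_k)=\tr\big(\Xi(M)(I-\rho(M))\big).
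\end{equation}
The function $g$ was chosen in order to make the second equality hold.

\begin{lemma}[Restriction to a hyperplane]\label{lem:restriction}
For $M\ne0$ positive semidefinite and $u$ a unit vector,
$$\varphi(M|_{u^\perp})\le\varphi(M)-u^*\Xi(M)u.$$
\end{lemma}

\begin{proof}
Let $s$ be the scale of $M$, and let $v_1,\ldots,v_{n-1}$ be an orthonormal basis of $u^\perp$ that diagonalizes $M|_{u^\perp}$. The spectrum of $M/s$ lies in $J$, where $F$ is convex, so Jensen's inequality gives $F(v_l^*Mv_l/s)\le v_l^*\Xi(M)v_l$. Summing over $l$,
$$\tr F(M|_{u^\perp}/s)\le\tr F(M/s)-u^*\Xi(M)u.$$
Now apply \eqref{eq:orlicz} to $M|_{u^\perp}$, and use that it is an equality for $M$.
\end{proof}

\begin{lemma}[Supporting functionals]\label{lem:support}
Let $M$ and $Q$ be positive semidefinite with $\gamma(M)=1=\tr(MQ)$. Suppose that $\tr(M'Q)\le\gamma(M')$ for all positive semidefinite $M'$. Then
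$$MQ=QM=\rho(M).$$
\end{lemma}

\begin{proof}
The function $U\mapsto\tr(UMU^*Q)$ on the unitary group is maximal at the identity. Its derivative there vanishes, which says that $M$ and $Q$ commute. Work in a common orthonormal eigenbasis, with eigenvalues $\lambda_k$ and $q_k$, and put $p_k=\lambda_kq_k$. This is a probability vector, and we must show that it is the maximizer in \eqref{eq:phi}.

Let $M'$ be diagonal with entries $\lambda_k'=\Lambda(p_k)$. It has scale $1$ and weights $p_k$. With all sums taken over the $k$ with $p_k>0$,
$$\sum\big(p_k\log\lambda_k'+h(p_k)\big)=\varphi(M')\ge\log\sum p_k\frac{\lambda_k'}{\lambda_k}\ge\sum p_k\log\frac{\lambda_k'}{\lambda_k}.$$
Hence $\sum(p_k\log\lambda_k+h(p_k))\ge0=\varphi(M)$, as required.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For positive semidefinite matrices $M_1,\ldots,M_n$ of size $n$,
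$$D(M_1,\ldots,M_n)\le\gamma(M_1)\cdots\gamma(M_n).$$
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being an equality. Let $D_*>0$ be the maximum of $D$ on the compact set of tuples with $\gamma(M_i)\le1$ for all $i$. By homogeneity it is enough to prove $D_*\le1$. Fix a tuple that attains the maximum, so $\gamma(M_i)=1$ for each $i$. Write $\rho_i=\rho(M_i)$ and $\Xi_i=\Xi(M_i)$, and define positive semidefinite matrices $Q_i$ by
$$D(M_1,\ldots,M_{i-1},X,M_{i+1},\ldots,M_n)=D_*\tr(XQ_i).$$
By maximality Lemma \ref{lem:support} applies to each pair $(M_i,Q_i)$, so $M_iQ_i=Q_iM_i=\rho_i$. Differentiating \eqref{eq:congruence} at $G=I$ in a Hermitian direction $X$ gives
$$\sum_i\tr\big((XM_i+M_iX)Q_i\big)=2\tr X.$$
As $X$ is arbitrary,
\begin{equation}\label{eq:isotropy}
\rho_1+\cdots+\rho_n=I.
\end{equation}

For each $j$ choose a common orthonormal eigenbasis $(u_{jk})_k$ of $M_j$ and $Q_j$. Let $\lambda_{jk}$ and $p_{jk}$ be the corresponding eigenvalues and weights of $M_j$. If $p_{jk}>0$ and $u=u_{jk}$ then $u^*Q_ju=p_{jk}/\lambda_{jk}$. So \eqref{eq:minor}, the inductive hypothesis and Lemma \ref{lem:restriction} give
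$$D_*\frac{p_{jk}}{\lambda_{jk}}=D\big((M_i|_{u^\perp})_{i\ne j}\big)\le\prod_{i\ne j}\gamma(M_i|_{u^\perp})\le\exp\Big(-\sum_{i\ne j}u^*\Xi_iu\Big).$$
Take logarithms, multiply by $p_{jk}$, and sum over $j$ and $k$. The $p_{jk}$ add up to $n$, and $\sum_kp_{jk}u_{jk}u_{jk}^*=\rho_j$. Therefore
\begin{align*}
n\log D_*&\le\sum_{j,k}p_{jk}\log\frac{\lambda_{jk}}{p_{jk}}-\sum_i\tr\Big(\Xi_i\sum_{j\ne i}\rho_j\Big)\\
&=\sum_i\Big(\sum_kp_{ik}\log\frac{\lambda_{ik}}{p_{ik}}-\tr\big(\Xi_i(I-\rho_i)\big)\Big)=\sum_i\varphi(M_i)=0,
\end{align*}
where we used first \eqref{eq:isotropy} and then \eqref{eq:balance}.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

No inequality can reverse Proposition \ref{prop:upper} for all tuples, since $D$ can vanish when none of the $M_i$ does. We show that it can be reversed in a suitable basis. Recall that a real polynomial is \emph{stable} if it has no zero whose coordinates all lie in the open upper half-plane.

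\begin{theorem}[Anari-Oveis Gharan \cite{AO}]\label{thm:AO}
Let $P=\sum_SP_Sy^S$ and $R=\sum_SR_Sz^S$ be multiaffine stable polynomials with non-negative coefficients, in variables indexed by a finite set $\mathcal E$. Then for every $p\in[0,1]^{\mathcal E}$,
$$\sum_{S\subset\mathcal E}P_SR_S\ge\prod_{e\in\mathcal E}p_e^{p_e}(1-p_e)^{1-p_e}\cdot\inf_{y>0}\frac{P(y)}{y^p}\cdot\inf_{z>0}\frac{R(z)}{z^p}.$$
\end{theorem}

\begin{proposition}\label{prop:lower}
Let $B_1,\ldots,B_n$ be positive definite of size $n$. Then there is a $G\in\mathrm{SL}_n(\mathbb C)$ such that
$$\prod_i\gamma(GB_iG^*)\le\Big(\frac4e\Big)^nD(B_1,\ldots,B_n).$$
\end{proposition}

\begin{proof}
We may assume $n\ge2$. The number $\gamma(GB_iG^*)$ is at least $\|G\|^2$ times the smallest eigenvalue of $B_i$. So the continuous function $\sum_i\varphi(GB_iG^*)$ has a minimum on $\mathrm{SL}_n(\mathbb C)$. Fix a minimizer $G$, put $M_i=GB_iG^*$, and let $s_i$ be the scale of $M_i$.

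We claim that $\sum_i\rho(M_i)=I$. For traceless Hermitian $X$ consider
$$\Phi(X)=\sum_i\big(\log s_i+\tr F(e^XM_ie^X/s_i)\big).$$
By \eqref{eq:orlicz} and the choice of $G$,
$$\Phi(X)\ge\sum_i\varphi(e^XM_ie^X)\ge\sum_i\varphi(M_i)=\Phi(0).$$
All the weights of $M_i$ lie in $(0,1)$, so the spectrum of $M_i/s_i$ lies in the interior of $J$. There $F$ is smooth, and $xF'(x)=\Lambda^{-1}(x)$ by \eqref{eq:F}. Thus the derivative of $\Phi$ at $0$ is $X\mapsto2\sum_i\tr(\rho(M_i)X)$, and this must vanish. So $\sum_i\rho(M_i)$ is a scalar matrix, and its trace is $n$. This proves the claim.

Now write $M_i=\sum_k\lambda_{ik}u_{ik}u_{ik}^*$ in an orthonormal eigenbasis, with weights $p_{ik}$. Let $\mathcal E$ be the set of pairs $(i,k)$, and put
$$P(y)=\det\Big(\sum_{e\in\mathcal E}y_eu_eu_e^*\Big),\qquad R(z)=\prod_i\sum_k\lambda_{ik}z_{ik}.$$
Both are multiaffine and stable with non-negative coefficients. By multilinearity, \eqref{eq:rankone} and \eqref{eq:congruence},
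$$\sum_SP_SR_S=D(M_1,\ldots,M_n)=D(B_1,\ldots,B_n).$$

It remains to bound the two infima in Theorem \ref{thm:AO}. The claim says that $\sum_ep_eu_eu_e^*=I$. So $P(p)=1$, and $y_e\,\partial_e\log P=p_e$ at $y=p$. The function $\log(P(y)/y^p)$ is convex in the variables $\log y_e$, and we have just seen that $y=p$ is a critical point. Hence
$$\inf_{y>0}\frac{P(y)}{y^p}=\prod_ep_e^{-p_e}.$$
The weighted arithmetic-geometric mean inequality, applied to each factor of $R$, gives $R(z)/z^p\ge\prod_e(\lambda_e/p_e)^{p_e}$. Theorem \ref{thm:AO} now yields
\begin{align*}
\log D(B_1,\ldots,B_n)&\ge\sum_e\Big(p_e\log\frac{\lambda_e}{p_e}+(1-p_e)\log(1-p_e)\Big)\\
&=\sum_i\varphi(M_i)+\sum_e\big(g(p_e)+(1-p_e)\log(1-p_e)\big)\\
&\ge\sum_i\varphi(M_i)-n\log\frac4e,
\end{align*}
by \eqref{eq:balance}, Lemma \ref{lem:calculus}(3) and $\sum_ep_e=n$.
\end{proof}

\section{Gurvits' Conjecture}\label{sec:main}

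\begin{theorem}[Mixed discriminants]\label{thm:main}
Let $A_1,\ldots,A_m$ be positive semidefinite of size $n$. For every combination \eqref{eq:combination},
$$\prod_jD(A^{\alpha^j})^{t_j}\le\Big(\frac4e\Big)^nD(A^\alpha).$$
\end{theorem}

\begin{proof}
Both sides are continuous in $A$, so we may assume that the $A_i$ are positive definite. Apply Proposition \ref{prop:lower} to the tuple $A^\alpha$ to obtain $G$, and set $c_i=\gamma(GA_iG^*)>0$ for $i=1,\ldots,m$. Then
$$c^\alpha\le(4/e)^nD(A^\alpha).$$
On the other hand, \eqref{eq:congruence} and Proposition \ref{prop:upper} give $D(A^\beta)\le c^\beta$ for every $\beta\in\Delta$. Hence
$$\prod_jD(A^{\alpha^j})^{t_j}\le\prod_jc^{t_j\alpha^j}=c^\alpha\le(4/e)^nD(A^\alpha).\qedhere$$
\end{proof}

For a bound in the opposite direction we recall the example from \cite{GurvitsMD}.

\begin{example}[The cycle]\label{ex:cycle}
Let $n=m$ be even. Let $A_i$ be the diagonal matrix with entries $1$ in positions $i$ and $i+1$ (modulo $n$), and $0$ elsewhere. Then
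$$\det\Big(\sum_ix_iA_i\Big)=\prod_i(x_{i-1}+x_i).$$
The vector $\alpha=(1,\ldots,1)$ is the average of $\alpha^1=(2,0,\ldots,2,0)$ and $\alpha^2=(0,2,\ldots,0,2)$, and
$$D(A^\alpha)=2,\qquad D(A^{\alpha^1})=D(A^{\alpha^2})=2^{n/2}.$$
So $\AF(n)\ge(n/2-1)\log2$.
\end{example}

\begin{corollary}\label{cor:limit}
The sequence $\AF(n)/n$ converges to a limit between $\log\sqrt2$ and $\log(4/e)$. In particular it does not converge to $1$.
\end{corollary}

\begin{proof}
Given tuples $A$ and $B$ of sizes $n$ and $n'$, form the tuple consisting of all the $A_i\oplus0$ and all the $0\oplus B_l$. Its mixed discriminant at the multi-index $(\alpha,\beta)$, with $\sum_i\alpha_i=n$ and $\sum_l\beta_l=n'$, is $D(A^\alpha)D(B^\beta)$. Taking the product of two convex combinations shows that $\AF(n+n')\ge\AF(n)+\AF(n')$. So the limit exists by Fekete's lemma, and the bounds are those of Example \ref{ex:cycle} and Theorem \ref{thm:main}.
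\end{proof}

\begin{question}
Is the limit equal to $\log\sqrt2$? It would suffice to prove Propositions \ref{prop:upper} and \ref{prop:lower} for another gauge, with $\sqrt2$ in place of $4/e$. The gauge used here cannot do this. Indeed $D(I,I)=2$ in size two, whereas $\gamma(GG^*)\ge4/e$ for all $G\in\mathrm{SL}_2(\mathbb C)$, and one can arrange such blocks in ways that lose more than $\sqrt 2$ per matrix only if our estimates are sharp; we have not decided whether they are.
\end{question}

\section{Permanents}\label{sec:permanents}

Suppose that the $A_i$ are diagonal, with diagonals $a_i\in\mathbb R_{\ge0}^n$. Then $D(A^\alpha)$ is the permanent of the square matrix $a^\alpha$ that has $\alpha_i$ columns equal to $a_i$.

For a probability vector $x\in\mathbb R^n$ put
$$\Psi(x)=\sum_r\big(-x_r\log x_r+(1-x_r)\log(1-x_r)\big).$$
The \emph{Bethe permanent} of a square matrix $b$ with positive columns $b_1,\ldots,b_n$ is defined by
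$$\log\per_B(b)=\max\sum_l\big(\langle x_l,\log b_l\rangle+\Psi(x_l)\big),$$
where the maximum is over doubly stochastic matrices with columns $x_1,\ldots,x_n$. We use two known facts. The first is that $\Psi$ is concave on the set of probability vectors \cite{Vontobel}. The second is that
\begin{equation}\label{eq:bethe}
\per_B(b)\le\per(b)\le2^{n/2}\per_B(b).
\end{equation}
Here the left inequality is due to Gurvits \cite{GurvitsBethe}, building on Schrijver \cite{Schrijver98}, and the right one is due to Anari-Rezaei \cite{AR}.

\begin{lemma}\label{lem:betheconcave}
If the $a_i$ have positive entries then for every combination \eqref{eq:combination},
$$\sum_jt_j\log\per_B(a^{\alpha^j})\le\log\per_B(a^\alpha).$$
\end{lemma}

\begin{proof}
The function $\Psi_i(x)=\langle x,\log a_i\rangle+\Psi(x)$ is concave. So in the definition of $\per_B(a^\beta)$ we lose nothing by averaging the columns $x_l$ that correspond to the same $a_i$. That is,
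$$\log\per_B(a^\beta)=\max\sum_i\beta_i\Psi_i(x_i),$$
the maximum being over probability vectors $x_1,\ldots,x_m$ with $\sum_i\beta_ix_i=(1,\ldots,1)$.

Let $(x_i^j)_i$ be optimal for $\beta=\alpha^j$. If $\alpha_i=0$ then every $\alpha_i^j$ vanishes and the index $i$ plays no role. For the other indices put
$$x_i=\sum_j\frac{t_j\alpha_i^j}{\alpha_i}\,x_i^j.$$
This is a convex combination, and $\sum_i\alpha_ix_i=(1,\ldots,1)$. By concavity $\alpha_i\Psi_i(x_i)\ge\sum_jt_j\alpha_i^j\Psi_i(x_i^j)$, and we sum this over $i$.
\end{proof}

\begin{theorem}[Permanents]\label{thm:permanent}
For non-negative vectors $a_1,\ldots,a_m\in\mathbb R^n$ and every combination \eqref{eq:combination},
$$\prod_j\per(a^{\alpha^j})^{t_j}\le2^{n/2}\per(a^\alpha).$$
For even $n$ the constant cannot be replaced by anything smaller than $2^{n/2-1}$.
\end{theorem}

\begin{proof}
By continuity we may take the entries to be positive. Apply in turn the right inequality in \eqref{eq:bethe}, Lemma \ref{lem:betheconcave}, and the left inequality in \eqref{eq:bethe}. The last statement is Example \ref{ex:cycle}.
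\end{proof}

\section{Lorentzian Polynomials}\label{sec:lorentzian}

Following Br\"and\'en-Huh \cite{BH}, a homogeneous polynomial of degree $n\ge2$ is \emph{strictly Lorentzian} if all its coefficients are positive and each of its partial derivatives of order $n-2$ is a quadratic form of signature $(+,-,\ldots,-)$. It is \emph{Lorentzian} if it is a limit of such polynomials. In degrees $0$ and $1$ one asks only for non-negative coefficients. We use the following facts from \cite[\S2 and \S3.1]{BH}.

\begin{enumerate}
\item[(L1)] The Lorentzian property is preserved by products, partial derivatives and non-negative linear substitutions.
\item[(L2)] A Lorentzian polynomial is log-concave on the positive orthant.
\item[(L3)] The polynomial $\sum_k\binom dkc_kx^ky^{d-k}$ with $c_k>0$ is Lorentzian if and only if the sequence $(c_k)$ is log-concave.
\item[(L4)] Let $T$ be a degree-preserving linear operator on polynomials of degree at most $n$ in each variable. If $T$, acting on the variables $x$, takes $\prod_l(x_l+u_l)^n$ to a Lorentzian polynomial in $(x,u)$, then $T$ preserves the Lorentzian property.
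\item[(L5)] A homogeneous polynomial with all coefficients positive is Lorentzian if each of its partial derivatives of degree two has at most one positive eigenvalue.
\end{enumerate}

Our constant is
$$K=\inf_{x>0}\sum_{k\ge0}\frac{x^{k-1}}{k^k}.$$
At $x=8/5$ the first five terms are $0.625$, $1$, $0.4$, $0.0948\ldots$ and $0.016$, and the remaining ones add up to less than $0.003$. So $1\le K<2.14$.

\begin{theorem}[Lorentzian polynomials]\label{thm:lorentzian}
Let $f$ be a Lorentzian polynomial of degree $n$ in $m$ variables. For every combination \eqref{eq:combination},
$$\prod_j(\partial^{\alpha^j}f)^{t_j}\le K^n\,\partial^\alpha f.$$
\end{theorem}

\begin{proof}
We first reduce to the case $m=n$ and $\alpha=\mathbf 1=(1,\ldots,1)$. Replace each $x_i$ by a sum of $\alpha_i$ new variables, which keeps $f$ Lorentzian by (L1). Lift each $\alpha^j$ by assigning the whole of $\alpha_i^j$ to one of the new variables belonging to $x_i$, chosen uniformly at random. (If $\alpha_i=0$ then $\alpha_i^j=0$ and there is nothing to assign.) The relevant derivatives do not change, and the lifted multi-indices have mean $\mathbf 1$. By continuity we may also assume that $f$ is strictly Lorentzian, and we may take $n\ge2$.

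Let $T_i$ be the operator that multiplies a monomial of degree $k$ in $x_i$ by $q_k=k!/k^k$. The ratios $q_k/q_{k-1}=(1-1/k)^{k-1}$ decrease, so $(q_k)$ is log-concave. By (L1), (L3) and (L4), each $T_i$ preserves the Lorentzian property. Hence
$$w=T_1\cdots T_nf=\sum_{\beta\in\Delta}\partial^\beta f\,\frac{x^\beta}{\beta^\beta}$$
is Lorentzian.

As $w$ has positive coefficients, the function $w(x)/(x_1\cdots x_n)$ attains its minimum on the positive orthant. The inequality we want is unaffected by rescaling the variables, so we may assume that this happens at $x=\mathbf 1$. Then the gradient of $\log w$ at $\mathbf 1$ is $\mathbf 1$. Keeping a single term of $w(\beta)$ and then using (L2), we get for every $\beta\in\Delta$
\begin{equation}\label{eq:tangent}
\partial^\beta f\le w(\beta)\le w(\mathbf 1)\exp\Big(\sum_i(\beta_i-1)\Big)=w(\mathbf 1).
\end{equation}
So it is enough to prove that $w(\mathbf 1)\le K^n\partial^{\mathbf 1}f$.

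Let $w_l(x_{l+1},\ldots,x_n)$ be the coefficient of $x_1\cdots x_l$ in $w$, and put
$$\Capa_l=\inf_{x>0}\frac{w_l}{x_{l+1}\cdots x_n}.$$
Then $\Capa_0=w(\mathbf 1)$ and $\Capa_{n-1}=\partial^{\mathbf 1}f$. We will show that $\Capa_{l-1}\le K\Capa_l$ for $1\le l\le n-1$, which completes the proof.

Fix positive values of $x_{l+1},\ldots,x_n$, let $d=n-l+1$, and write
$$w_{l-1}=\sum_{k=0}^dr_k\frac{x_l^k}{k^k}.$$
The $r_k$ are positive and $r_1=w_l$. Since $q_1=1$, the sum $\sum_kr_kx_l^k/k!$ is the value of the Lorentzian polynomial
$$T_{l+1}\cdots T_n\big(\partial_1\cdots\partial_{l-1}f|_{x_1=\cdots=x_{l-1}=0}\big).$$
Multiply the fixed values by a common variable $y$. Then (L1) and (L3) show that $(d-k)!\,r_k$ is log-concave in $k$, and hence so is $r_k$. Thus $r_k\le r_1\theta^{k-1}$ for all $k\ge0$, where $\theta=r_1/r_0$. Consequently
$$\inf_{x_l>0}\frac{w_{l-1}}{x_l}\le r_1\inf_{x_l>0}\sum_{k\ge0}\frac{(\theta x_l)^{k-1}}{k^k}=Kw_l.$$
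Divide by $x_{l+1}\cdots x_n$ and take the infimum over these variables.
\end{proof}

\begin{remark}
The gain over $e^n$ comes from the operators $T_i$. Without them \eqref{eq:tangent} still holds with $f$ in place of $w$, because $\beta^\beta\ge\beta!$. But the series defining $K$ is then replaced by $e^x/x$, whose minimum is $e$.
\end{remark}

\begin{corollary}\label{cor:geometry}
The inequality $\prod_jV(\alpha^j)^{t_j}\le2.14^n\,V(\alpha)$ holds for every combination \eqref{eq:combination} in each of the following cases.
\begin{enumerate}
\item $V(\alpha)$ is the mixed volume of convex bodies $C_1,\ldots,C_m\subset\mathbb R^n$, with $C_i$ repeated $\alpha_i$ times.
\item $V(\alpha)=\int_Xs_\lambda(E)H_1^{\alpha_1}\cdots H_m^{\alpha_m}$, where $X$ is a complex projective manifold of dimension $n+|\lambda|$, the $H_i$ are nef divisors, and $s_\lambda(E)$ is a Schur class of a nef vector bundle (possibly $s_\lambda(E)=1$).
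\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $n\ge2$, and must show that $f=\sum_\alpha V(\alpha)x^\alpha/\alpha!$ is Lorentzian. In the first case this is \cite[Theorem 4.1]{BH}.

In the second case we may assume by continuity and rescaling that the $H_i$ are ample. We use two results of Ross-Toma \cite[Remark 5.4 and Theorem 7.4]{RT} about a product $\Omega$ of Schur classes of nef bundles on $X$. If $\Omega$ has top degree then $\int_X\Omega\ge0$. If $\Omega$ has degree $\dim X-2$ then the form $(\xi,\eta)\mapsto\int_X\xi\,\Omega\,\eta$ on $H^{1,1}(X;\mathbb R)$ has at most one positive eigenvalue.

The first of these gives $V(\alpha)\ge0$. Since $NH_i-H_l$ is ample for large $N$, it also shows that the $V(\alpha)$ are either all zero or all positive. If they are all zero there is nothing to prove. Otherwise the second result, applied to $\Omega=s_\lambda(E)H^\beta$ with $\sum_i\beta_i=n-2$, verifies the hypothesis of (L5).
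\end{proof}

\begin{question}
By Example \ref{ex:cycle} and Theorem \ref{thm:lorentzian}, the optimal base for Lorentzian polynomials lies between $\sqrt2$ and $K$. Is it larger than the optimal base for mixed discriminants?
\end{question}

\begin{thebibliography}{99}

\bibitem{AO}
N.~Anari and S.~Oveis Gharan.
A generalization of permanent inequalities and applications in counting and optimization.
{\em Adv. Math.}, 383:107657, 2021.

\bibitem{AR}
N.~Anari and A.~Rezaei.
A tight analysis of Bethe approximation for permanent.
In {\em 60th IEEE Symposium on Foundations of Computer Science}, pages 1434--1445, 2019.

\bibitem{Bapat}
R.~B. Bapat.
Mixed discriminants of positive semidefinite matrices.
{\em Linear Algebra Appl.}, 126:107--124, 1989.

\bibitem{BarvinokBM}
A.~Barvinok.
Brunn-Minkowski inequalities for contingency tables and integer flows.
{\em Adv. Math.}, 211:105--122, 2007.

\bibitem{BarvinokMD}
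A.~Barvinok.
Concentration of the mixed discriminant of well-conditioned matrices.
{\em Linear Algebra Appl.}, 493:120--133, 2016.

\bibitem{BH}
P.~Br\"and\'en and J.~Huh.
Lorentzian polynomials.
{\em Ann. of Math. (2)}, 192:821--891, 2020.

\bibitem{Bregman}
L.~M. Br\'egman.
Some properties of nonnegative matrices and their permanents.
{\em Soviet Math. Dokl.}, 14:945--949, 1973.

\bibitem{GurvitsMD}
L.~Gurvits.
The van der Waerden conjecture for mixed discriminants.
{\em Adv. Math.}, 200:435--454, 2006.

\bibitem{GurvitsNewton}
L.~Gurvits.
On multivariate Newton-like inequalities.
In {\em Advances in Combinatorial Mathematics}, pages 61--78. Springer, 2009.

\bibitem{GurvitsBethe}
L.~Gurvits.
Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation, 2011.
arXiv:1106.2844.

\bibitem{GS02}
L.~Gurvits and A.~Samorodnitsky.
A deterministic algorithm for approximating the mixed discriminant and mixed volume, and a combinatorial corollary.
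{\em Discrete Comput. Geom.}, 27:531--550, 2002.

\bibitem{GS14}
L.~Gurvits and A.~Samorodnitsky.
Bounds on the permanent and some applications.
In {\em 55th IEEE Symposium on Foundations of Computer Science}, pages 90--99, 2014.

\bibitem{HMWX}
J.~Huh, M.~Micha{\l}ek, B.~Wang and J.~Xiao.
Correlation inequalities for volume polynomials, 2026.
arXiv:2610.34562.

\bibitem{LMY}
J.~Leake and M.~Mohammadi Yekta.
Log-concavity and approximate counting for totally unimodular polytopes, 2026.
arXiv:2609.39917.

\bibitem{RT}
J.~Ross and M.~Toma.
On Hodge-Riemann cohomology classes.
arXiv preprint, 2021.

\bibitem{Sam08}
A.~Samorodnitsky.
An upper bound for permanents of nonnegative matrices.
{\em J. Combin. Theory Ser. A}, 115:279--292, 2008.

\bibitem{Schrijver78}
A.~Schrijver.
A short proof of Minc's conjecture.
{\em J. Combin. Theory Ser. A}, 25:80--83, 1978.

\bibitem{Schrijver98}
A.~Schrijver.
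Counting 1-factors in regular bipartite graphs.
{\em J. Combin. Theory Ser. B}, 72:122--135, 1998.

\bibitem{SV}
D.~Straszak and N.~K. Vishnoi.
Real stable polynomials and matroids: optimization and counting.
In {\em 49th ACM Symposium on Theory of Computing}, pages 370--383, 2017.

\bibitem{Vontobel}
P.~O. Vontobel.
The Bethe permanent of a nonnegative matrix.
{\em IEEE Trans. Inform. Theory}, 59:1866--1901, 2013.

\end{thebibliography}

\end{document}
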